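\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\begin{document}

\title{Convex Whitney extensions of class $C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $2$-jets on an arbitrary compact subset of $\R^n$ which have a strictly convex extension of class $C^2$. The Hessian may degenerate, and the condition involves $n+2$ points at a time. On compact convex sets we characterize the $2$-jets which have a convex extension of class $C^2$. Both extensions are built by gluing convex functions that are adapted to a single scale. We end with three counterexamples, one of which shows that there is no finiteness principle for convex $C^{1,1}$ interpolation of function values when $n\geq2$.
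\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{$2$-jet} on a compact set $E\subset\R^n$ is a triple $(f,G,H)$ of continuous maps from $E$ to $\R$, to $\R^n$ and to the symmetric matrices. A function $F\in C^2(\R^n)$ \emph{extends} the jet if $F=f$, $\nabla F=G$ and $D^2F=H$ on $E$. For $x,y\in E$ put
\begin{gather*}
\ell_x(\xi)=f(x)+\ip{G(x)}{\xi-x},\qquad \Delta(y,x)=f(y)-\ell_x(y),\\
R(y,x)=G(y)-G(x)-H(x)(y-x).
\end{gather*}
By Whitney's theorem \cite{W}, an extension exists exactly when
\begin{equation}\label{whitney}
\Delta(y,x)=\tfrac12\ip{H(x)(y-x)}{y-x}+o(|y-x|^2),\quad R(y,x)=o(|y-x|),
\end{equation}
uniformly on $E$. When can the extension be taken convex?

If $H$ is positive definite, every extension has a positive definite Hessian near $E$, and the errors made by a partition of unity can be absorbed. If $H$ is only semidefinite, nothing absorbs them. The difficulty is real: the polynomial $z^2-zy^2+y^4$ is strictly convex on a closed disc of the plane from which it has no convex $C^2$ extension (Example \ref{ex1}).

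For $1$-jets the problem is well understood. Azagra and Mudarra \cite{AM1} solved it in the classes $C^1$ and $C^{1,\omega}$; see \cite{M} for a recent sharp version. In particular \cite{AM1,ALM}, a pair $(f,G)$ has a convex extension with $\Lip(\nabla F)\leq M$ if and only if
\begin{equation}\label{cw11}
\Delta(y,x)\geq \frac1{2M}|G(y)-G(x)|^2\qquad\text{for all }x,y\in E.
\end{equation}
Much less is known at second order. The results of Ghomi \cite{G}, Yan \cite{Y} and Azagra, Drake and Haj\l asz \cite{ADH} rest on a positive lower bound for the Hessian. For convex $E$, Azagra and Mudarra \cite{AM2} solved the $C^\infty$ problem, but their theorems of finite order lose derivatives. The lack of a characterization of the $2$-jets with a convex $C^2$ extension is pointed out by Azagra and Haj\l asz in the introduction of \cite{AH}.

\begin{definition}
{\em A $2$-jet satisfies \emph{condition $(\mathcal C)$} if $H\geq0$ and for every $\e>0$ there is $\delta>0$ such that
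\begin{gather}
\Delta(y,x)\geq\tfrac12\ip{(H(x)+\e I)^{-1}(G(y)-G(x))}{G(y)-G(x)},\tag{$\mathcal C_1$}\\
\Big|\sum_{i=0}^n\mu_iR(y_i,x)\Big|^2\leq\e\Big(\Big|\sum_{i=0}^n\mu_i(y_i-x)\Big|^2+\sum_{i=0}^n|\mu_i|\,\Delta(y_i,x)\Big)\tag{$\mathcal C_2$}
\end{gather}
whenever $x\in E$, the points $y,y_0,\dots,y_n\in E$ are within $\delta$ of $x$, and the real numbers $\mu_i$ satisfy $\sum|\mu_i|\leq1$.}
\end{definition}

The first inequality is an infinitesimal form of \eqref{cw11}. The second says that $G$ is almost affine on sets where $f$ is almost affine. For positive definite $H$ both follow from \eqref{whitney}. Our main result is the following.

\begin{theorem}\label{main}
For a $2$-jet on a compact set $E\subset\R^n$ the following are equivalent:
\begin{enumerate}
\item The jet has a strictly convex extension of class $C^2(\R^n)$.
\item The jet satisfies $(\mathcal C)$, and $\Delta(y,x)>0$ whenever $x\neq y$.
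\end{enumerate}
In this case the extension can be chosen real analytic, with positive definite Hessian, on $\R^n\setminus E$.
\end{theorem}

We will see that $(\mathcal C)$ is necessary for any convex $C^2$ extension. If such an extension exists and $\Delta(y,x)=0$, then $\ell_x=\ell_y$. So Theorem \ref{main} decides the convex extension problem for every jet whose tangent planes $\ell_x$ are distinct. It also yields a finiteness principle.

\begin{corollary}\label{fin}
Let a $2$-jet on $E$ satisfy $\Delta(y,x)>0$ for $x\neq y$. Let $\mathcal F$ be a family of convex $C^2$ functions on $\R^n$ whose Hessians are uniformly bounded and have a common modulus of continuity. If the restriction of the jet to any $n+2$ or fewer points is extended by a member of $\mathcal F$, then the jet has a strictly convex $C^2$ extension.
\end{corollary}

When $E$ is convex we need no strictness. This settles the case $m=2$ of the problem studied in \cite{AM2}.

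\begin{theorem}\label{convexsets}
Let $E\subset\R^n$ be compact and convex, and let a $2$-jet on $E$ satisfy \eqref{whitney}. Put $d=\dist(\cdot,E)$ and
$$P(\xi)=\ell_x(\xi)+\tfrac12\ip{H(x)(\xi-x)}{\xi-x},$$
where $x$ is the point of $E$ nearest to $\xi$. The jet has a convex extension of class $C^2(\R^n)$ if and only if for every $\e>0$ there is $\delta>0$ such that
\begin{equation}\label{jensen}
P\Big(\sum_{i=0}^n\lambda_i\xi_i\Big)\leq\sum_{i=0}^n\lambda_i\big(P(\xi_i)+\e\, d(\xi_i)^2\big)
\end{equation}
whenever $d(\xi_i)\leq\delta$, $\lambda_i\geq0$ and $\sum\lambda_i=1$.
\end{theorem}

One case is not settled here: that of a nonconvex set $E$ on which two points share a tangent plane. Further conditions, of a nonlocal nature, are needed there (Example \ref{ex2}).

One may also prescribe only the values of $F$. Drake \cite{D} proved a finiteness principle for convex $C^{1,1}$ interpolation on the line, and another on $\R^n$ for strongly convex functions, with a bound that deteriorates with the constant of strong convexity. The general case was left open. Example \ref{ex3} answers it in the negative for every $n\geq2$.

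Our starting point is the gluing method of Azagra \cite{A}. One takes convex functions, each accurate in its own region, lowers them by constants so that each prevails only there, and joins them by smooth maxima. In \cite{A} the regions exhaust the domain. In Section 3 they shrink to $E$ instead. In Section 4 they are the dyadic scales around one point, and the pieces have to be selected so that their errors can be summed. Section 5 patches the resulting local extensions by an averaging argument, in the spirit of De Giorgi's averaging over layers.

\section{Tools for gluing}

Matrices carry the operator norm. Statements about Hessians of $C^{1,1}$ functions hold almost everywhere. Unless we say otherwise, $C$ denotes constants that depend only on $n$. We fix an even $C^\infty$ probability density $\zeta$ supported in the unit ball, and use it for all mollifications.

Fix an even convex $\theta\in C^\infty(\R)$ with $\theta(t)=|t|$ for $|t|\geq1$. For $c>0$ the \emph{smooth maximum} of \cite{A} is
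$$M_c(s,t)=\tfrac12\big(s+t+c\,\theta((s-t)/c)\big).$$

\begin{lemma}[Smooth maxima]\label{max}
Let $g_1,g_2$ be convex and locally $C^{1,1}$. Then so is $g=M_c(g_1,g_2)$, and $0\leq g-\max\{g_1,g_2\}\leq c/2$, with equality on the left where $|g_1-g_2|\geq c$. For a function $\lambda$ with values in $[0,1]$ we have $\nabla g=\lambda\nabla g_1+(1-\lambda)\nabla g_2$ and
$$|D^2g-\lambda D^2g_1-(1-\lambda)D^2g_2|\leq \frac Cc\,|\nabla g_1-\nabla g_2|^2.$$
\end{lemma}

\begin{proof}
The function $M_c$ is convex and nondecreasing in each variable. The formulas follow by differentiation, with $\lambda=\frac12(1+\theta'((g_1-g_2)/c))$.
\end{proof}

We write $\conv\varphi$ for the convex envelope of $\varphi$. The next fact is standard; compare \cite{KK,ALM}.

\begin{lemma}[Envelopes]\label{env}
Let $\varphi:\R^n\to\R$ have an affine minorant, and let $S$ be a quadratic form. If $\varphi-S$ is concave, then so is $\conv\varphi-S$. In particular $\conv\varphi\in C^{1,1}(\R^n)$.
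\end{lemma}

\begin{proof}
Put $u=\conv\varphi$. If $\xi=\sum\lambda_i\xi_i$ is a convex combination, then
$$u(\xi+\eta)+u(\xi-\eta)\leq\sum\lambda_i\big(\varphi(\xi_i+\eta)+\varphi(\xi_i-\eta)\big)\leq2\sum\lambda_i\varphi(\xi_i)+2S(\eta).$$
Take the infimum over all such combinations. A function that is both convex and semiconcave has a Lipschitz gradient.
\end{proof}

\section{Extensions from convex sets}

In this section we prove Theorem \ref{convexsets}. By Taylor's formula, every $C^2$ extension $F$ of the jet satisfies $F-P=o(d^2)$ as $d\to0$. Since $d^2$ is convex, \eqref{jensen} follows if $F$ is convex.

Conversely, assume \eqref{jensen}, and let $F_0\in C^2(\R^n)$ be any extension. In this section $C$ may also depend on $F_0$.

\begin{claim}
For every small $a>0$ there are $\delta_a>0$ and a convex $C^{1,1}$ function $V_a$ on $\{d<\delta_a\}$ such that
$$\tfrac a2d^2\leq V_a-F_0\leq2ad^2,\qquad|\nabla(V_a-F_0)|\leq Cad,\qquad|D^2(V_a-F_0)|\leq Ca.$$
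\end{claim}

\begin{proof}
Take $\delta$ so small that \eqref{jensen} holds with $\e=a^3$ and $|F_0-P|\leq a^3d^2$ on $\{d\leq\delta\}$. Let $u$ be the convex envelope of $P+a^3d^2$ on this convex set. By Carath\'eodory's theorem and \eqref{jensen} we have $P\leq u\leq P+a^3d^2$, so $|u-F_0|\leq2a^3d^2$. The function
$$K(\xi,s)=\int u(\xi+s\eta)\zeta(\eta)\,d\eta$$
is convex in $(\xi,s)$ and even in $s$, hence nondecreasing for $s\geq0$. As $d$ is convex,
$$V_a(\xi)=K(\xi,ad(\xi))+ad(\xi)^2$$
is convex on $\{d<\delta_a\}$, where $\delta_a=\delta/2$.

Put $L(\xi,s)=K(\xi,s)-F_0(\xi)$, and consider a point with $s=ad(\xi)>0$. The part of $K$ that comes from $u-F_0$ has derivatives of order $k\leq2$ bounded by $Ca^3d^2s^{-k}$. The rest of $L$ is the mollification error of the $C^2$ function $F_0$. If $\delta$ is small enough, we obtain
$$|L|\leq Ca^2d^2,\quad|\nabla_{\xi,s} L|\leq Cad,\quad|D^2_\xi L|\leq Ca,\quad|\partial_s\nabla_{\xi,s}L|\leq C.$$
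Off $E$ we have $|\nabla d|=1$ and $|D^2d|\leq1/d$, so the chain rule gives the three estimates there. Since $V_a=F_0$ on $E$, they also show that $V_a$ is $C^{1,1}$ across $E$.
\end{proof}

Now we glue. For $k\geq k_0$, with $k_0$ large, let $a_k=100^{-k}$ and $V_k=V_{a_k}$. Choose $r_k>0$ with
$$16r_{k+1}\leq r_k,\qquad 8r_k\leq\min\{\delta_{a_k},\delta_{a_{k+1}}\},$$
and put $c_k=a_kr_k^2$. Let $g_k$ be a mollification of $V_k-c_k$, so fine that on $\{d\leq\delta_{a_k}/2\}$
$$|g_k-V_k+c_k|\leq \frac{c_k}{100},\qquad|\nabla(g_k-V_k)|\leq a_kr_k,\qquad|D^2(g_k-F_0)|\leq Ca_k.$$
The first estimate of the claim yields
\begin{align*}
g_k-g_{k+1}&\geq c_k&&\text{on }\{3r_k\leq d\leq4r_k\},\\
g_k-g_{k+1}&\leq-c_k/2&&\text{on }\{d\leq r_k/4\}.
\end{align*}
On $\Omega=\{d<4r_{k_0}\}$ let $v_{k_0}=g_{k_0}$. Define $v_{k+1}=M_{c_k/2}(g_k,g_{k+1})$ on $\{d<4r_k\}$, and $v_{k+1}=v_k$ elsewhere. Inductively, $v_{k+1}$ is smooth and convex, and it equals $g_{k+1}$ on $\{d\leq r_k/4\}\supset\{d\leq4r_{k+1}\}$.

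On $\{d<4r_k\}$ we have $|\nabla g_k-\nabla g_{k+1}|^2\leq Ca_kc_k$. By Lemma \ref{max}, both $v_k$ and $v_{k+1}$ are within $Ca_k$ of $F_0$ in the $C^2$ norm on that set. Hence $v_k$ converges in $C^2(\Omega)$ to a bounded convex function $v$ with the prescribed jet on $E$.

Finally, let $r=r_{k_0}$, and let $h$ be a mollification of $d$ with $|h-d|\leq r/2$. For large $\Lambda$, the function $M_1(v,\Lambda(h-2r))$ equals $v$ on $\{d\leq r\}$ and $\Lambda(h-2r)$ on $\Omega\cap\{d\geq3r\}$. Continued by $\Lambda(h-2r)$ outside $\Omega$, it is the required extension. \qed

\section{Extensions with an almost constant Hessian}

The heart of Theorem \ref{main} is the following quantitative statement.

\begin{proposition}\label{local}
For every $a\in(0,1)$ there is $\e=\e(n,a)>0$ with the following property. Let $A$ be a symmetric matrix with $0\leq A\leq I$, and let $f,G$ be continuous on a compact set $K$. Suppose that for all $x,y,y_0,\dots,y_n\in K$, $\xi\in\R^n$ and $\sum|\mu_i|\leq1$,
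\begin{equation}\label{h1}
\ell_x(\xi)\leq\ell_y(\xi)+\tfrac12\ip{(A+aI)(\xi-y)}{\xi-y},
\end{equation}
\begin{multline}\label{h2}
\Big|\sum\mu_i\big(G(y_i)-G(x)-A(y_i-x)\big)\Big|^2\\
\leq\e^2\Big(\Big|\sum\mu_i(y_i-x)\Big|^2+\sum|\mu_i|\Delta(y_i,x)\Big).
\end{multline}
Then there is a convex $V\in C^{1,1}(\R^n)$ with $V=f$ and $\nabla V=G$ on $K$, and $|D^2V-A|\leq52a$.
\end{proposition}

Condition \eqref{h2} will give a linear model for $G$ at each scale. The next lemma corrects the models so that their changes can be summed over arbitrarily many scales. We write $h_T$ for the support function of $T$.

\begin{lemma}[Selection across scales]\label{select}
Let $T_J\subset\dots\subset T_N$ be origin-symmetric convex bodies in $\R^n$, and let $c_J,\dots,c_N\in\R^n$ satisfy $2^j(c_j-c_{j+1})\in T_j$. Then there are $c_J',\dots,c_N'$ with $c_N'=c_N$ such that, for all $j$ and all $\xi\in\R^n$,
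$$2^j(c_j'-c_j)\in CT_j,\qquad\sum_{J\leq i<j}2^i|\ip{c_i'-c_{i+1}'}{\xi}|\leq Ch_{T_j}(\xi).$$
\end{lemma}

\begin{proof}
For a basis $b=(b_1,\dots,b_n)$ let $\Pi(b)=\{\sum s_ib_i:|s_i|\leq1\}$, and put $\gamma=4^{-n}/6$. Suppose that a symmetric convex body $T$ satisfies $T\subset\Pi(b)$ but $\gamma\Pi(b)\not\subset T$. We describe a step that shrinks $\Pi(b)$.

Choose $\eta$ with $h_T(\eta)<\gamma\sum|\beta_i|$, where $\beta_i=\ip{b_i}{\eta}$. Let $k$ maximize $4^{-k}|\beta_k|$. Then
$$|\beta_i|\leq4^{i-k}|\beta_k|,\qquad\sum_{i<k}|\beta_i|\leq\tfrac13|\beta_k|,\qquad h_T(\eta)\leq\tfrac16|\beta_k|.$$
Define a new basis by
$$b_i'=b_i\ \ (i<k),\qquad b_k'=\tfrac12b_k,\qquad b_i'=b_i-\frac{\beta_i}{\beta_k}b_k\ \ (i>k).$$
A point $v=\sum s_ib_i\in\Pi(b)$ can be written as $\sum_{i\neq k}s_ib_i'+sb_k$ with $|s|\leq4^n$. Moreover $\ip v\eta=\sum_{i<k}s_i\beta_i+s\beta_k$, so $|s|\leq\frac12$ if $v\in T$. Therefore
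$$T\subset\Pi(b'),\qquad\Pi(b)\subset\Pi(b')+4^n[-b_k,b_k].$$
The step halves the volume. For every $\xi$, the quantity $\Psi(b)=\sum16^{-i}|\ip{b_i}\xi|$ satisfies
\begin{equation}\label{pot}
\Psi(b')\leq\Psi(b)-\Big(\frac12-\sum_{i>k}4^{k-i}\Big)16^{-k}|\ip{b_k}\xi|\leq\Psi(b)-\frac{|\ip{b_k}\xi|}{6\cdot16^n}.
\end{equation}

Start from a box containing $T_N$, and repeat the step with $T=T_N$ as long as possible. Continue with $T_{N-1}$, and so on. We obtain boxes with $T_j\subset\Pi_j\subset\gamma^{-1}T_j$. Let $Y_j$ be the Minkowski sum of the segments $4^n[-b_k,b_k]$ used between $\Pi_{j+1}$ and $\Pi_j$. Then $\Pi_{j+1}\subset\Pi_j+Y_j$, and summing \eqref{pot} gives $\sum_{i<j}h_{Y_i}\leq Ch_{\Pi_j}\leq Ch_{T_j}$.

We now choose $c'_j$ by downward induction, keeping $2^j(c_j'-c_j)\in2\Pi_j$. Given $c_{j+1}'$, write $2^j(c_{j+1}'-c_{j+1})=v+w$ with $v\in\Pi_j$ and $w\in Y_j$. Set $c_j'=c_{j+1}'-2^{-j}w$. Then
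$$2^j(c_j'-c_j)=v+2^j(c_{j+1}-c_j)\in2\Pi_j,\qquad 2^j(c_{j+1}'-c_j')\in Y_j,$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Put
$$Q(p)=\tfrac12\ip{(A+2aI)p}{p},\qquad\varphi_y(\xi)=\ell_y(\xi)+Q(\xi-y),\qquad\varphi=\min_{y\in K}\varphi_y.$$
We first construct, for each $x\in K$, convex minorants of $\varphi$ which almost touch it at $x$ and whose Hessians are bounded below by $A-52aI$. After a translation and the subtraction of $\ell_x$, we may assume $x=0$ and $\ell_x=0$. Thus $f(y)=\Delta(y,0)\geq0$ and $0\leq\varphi\leq Q$. Write $R(y)=G(y)-Ay$.

By \eqref{h1}, the polynomial $q=\varphi_y-\frac a2|\cdot-y|^2$ is nonnegative. Its Hessian is at most $2I$, so $\sqrt q$ is $1$-Lipschitz. Hence
\begin{equation}\label{size}
|\xi-y|^2\leq\frac2a\varphi_y(\xi),\qquad f(y)=q(y)\leq\frac6a\varphi_y(\xi).
\end{equation}
We have $\nabla q(\xi)=A\xi+R(y)+a(\xi-y)$. Expand the inequality $q(\xi-p)\geq0$ and use $\ip p{\xi-y}+\frac12|\xi-y|^2\geq-\frac12|p|^2$. This gives
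\begin{equation}\label{support}
\ip p{A\xi+R(y)}-Q(p)\leq\varphi_y(\xi)\qquad\text{for all }p,\xi\in\R^n.
\end{equation}

\begin{claim}
Let $\kappa=8\sqrt n\,\e/a$. For every $t>0$ there is a matrix $B$ with $|B|\leq\kappa$ and
$$|R(y)-B\xi|\leq\kappa\big(t+\varphi_y(\xi)/t\big)\qquad\text{for all }y\in K,\ \xi\in\R^n.$$
For large $t$ one may take $B=0$.
\end{claim}

Indeed, let $\rho$ be a coordinate of $R$, and put $w(y)=t+f(y)/t$. By homogeneity and the inequality between the geometric and arithmetic means, \eqref{h2} implies
$$\Big|\sum_{i=0}^n\mu_i\rho(y_i)\Big|\leq\e\Big|\sum_{i=0}^n\mu_iy_i\Big|+\e\sum_{i=0}^n|\mu_i|w(y_i)$$
for all real $\mu_i$. Consider the convex cone in $\R^n\times\R$ generated by the vectors $(\pm y,\pm\rho(y)+\e w(y))$, $y\in K$. Each of its elements is a nonnegative combination of $n+1$ generators, so it misses the open cone $\{(\xi,s):s<-\e|\xi|\}$. Separating the two cones, we find $c\in\R^n$ with
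$$|c|\leq\e,\qquad|\rho(y)-\ip cy|\leq\e w(y)\quad(y\in K).$$
For large $t$ the choice $c=0$ has these properties. Use the vectors $c$ as the rows of $B$. Then $|R(y)-B\xi|\leq\sqrt n\,\e(w(y)+|\xi-y|)$. The claim follows from $|\xi-y|\leq t+|\xi-y|^2/t$ and \eqref{size}.

\smallskip
Let $B_j$ be the matrix for $t_j=2^j$, with $B_j=0$ for $j\geq N$. The sets
$$T_j=\{v:|\ip v\xi|\leq\varphi(\xi)+t_j^2\text{ for all }\xi\}$$
increase with $j$. They are symmetric convex bodies, by \eqref{size}, and they lie in the ball of radius $3t_j$, because $\varphi\leq Q$. Using the claim with a point $y$ for which $\varphi_y(\xi)=\varphi(\xi)$, we see that the rows of $t_j(B_j-B_{j+1})$ belong to $3\kappa T_j$.

Fix $J<N$ and apply Lemma \ref{select} to each row. We obtain matrices $B_j'$ for $j\geq J$, equal to $0$ for $j\geq N$, such that $|B_j'|\leq C\kappa$ and
\begin{gather}
|R(y)-B_j'\xi|\leq C\kappa\big(t_j+\varphi_y(\xi)/t_j\big),\label{fit}\\
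d_j(\xi):=\sum_{J\leq i<j}2t_i|(B_i'-B_{i+1}')\xi|\leq C\kappa\big(\varphi(\xi)+t_j^2\big).\label{drift}
\end{gather}
Now we lower the piece of scale $t_j$ by a multiple of $t_j^2$, and glue by taking the maximum. Define
\begin{gather*}
\Gamma_j(p,\xi)=\ip p{(A+B_j')\xi}-Q(p)+d_j(\xi)-a\Big(t_j^2+\frac{|p|^4}{t_j^2}\Big),\\
g(\xi)=\sup\{\Gamma_j(p,\xi):j\geq J,\ |p|\leq2t_j\}.
\end{gather*}
Take $\e$, and hence $\kappa$, small enough in terms of $n$ and $a$. Then $|B'_j|\leq a/2$, and \eqref{support}, \eqref{fit} and \eqref{drift} give
$$\Gamma_j(p,\xi)\leq(1+a)\varphi(\xi)-\tfrac a2t_j^2\qquad(|p|\leq2t_j).$$
So the supremum is attained, $g$ is convex, $g\leq(1+a)\varphi$, and $g(0)\geq-at_J^2$.

\begin{claim}
The function $g(\xi)-\frac12\ip{(A-51aI)\xi}\xi$ is convex.
\end{claim}

Let the supremum at $\xi$ be attained at $(j,p)$. If $|p|=2t_j$, then
$$\Gamma_{j+1}(p,\xi)-\Gamma_j(p,\xi)=\ip p{(B_{j+1}'-B_j')\xi}+2t_j|(B_j'-B_{j+1}')\xi|+9at_j^2>0,$$
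which is impossible. Thus $|p|<2t_j$, and for small $\eta$ we may use $p\pm\eta$ at the points $\xi\pm\eta$. The function $d_j$ is convex, and the Hessian of $|p|^4/t_j^2$ is at most $48I$ on $\{|p|\leq2t_j\}$. Therefore
\begin{align*}
g(\xi+\eta)+g(\xi-\eta)-2g(\xi)&\geq2\ip\eta{(A+B_j')\eta}-2Q(\eta)-48a|\eta|^2\\
&\geq\ip{(A-51aI)\eta}\eta.
\end{align*}
A continuous function whose small symmetric second differences are nonnegative at every point is convex. This proves the claim.

\smallskip
Return to the original coordinates, and let $m$ be the supremum of the functions $\ell_x+g/(1+a)$ over all $x\in K$ and all $J$. Then $m\leq\varphi$, and $m=f$ on $K$. Also $m-S$ is convex for each of the two forms $S=0$ and $S(\xi)=\frac12\ip{(A-52aI)\xi}\xi$. Put
$$V=Q-\conv(Q-m).$$
The function $Q-\varphi$ is a maximum of affine functions and lies below $Q-m$. Hence $m\leq V\leq\varphi$. By definition $V-Q$ is concave. Lemma \ref{env}, applied to $Q-m$ and $Q-S$, shows that $V-S$ is convex for both forms $S$. So $V$ is convex, $V\in C^{1,1}$, and $|D^2V-A|\leq52a$. Finally, $\varphi_x$ touches $V$ from above at each $x\in K$, so $V(x)=f(x)$ and $\nabla V(x)=G(x)$.
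\end{proof}

\section{Why almost constant Hessians are enough}

In this section the jet satisfies (2) of Theorem \ref{main}. Dividing it by a constant, we may assume $H\leq I$. We extend $H$ to a uniformly continuous symmetric matrix field on $\R^n$ with $|H|\leq1$.

Let $\mathcal V$ be the set of convex $V\in C^{1,1}(\R^n)$ which satisfy $V=f$ and $\nabla V=G$ on $E$, grow superlinearly, and are locally strongly convex on $\R^n\setminus E$. Every $V\in\mathcal V$ is strictly convex. Indeed, a segment on which $V$ is affine must lie in $E$, and then $\Delta$ vanishes at its endpoints.

\begin{lemma}\label{start}
The set $\mathcal V$ is not empty.
\end{lemma}

\begin{proof}
Inequality \eqref{cw11} holds for some $M$: use $(\mathcal C_1)$ for nearby points, and compactness and $\Delta>0$ for the others. As in \cite{ALM}, let
$$\varphi=\min_{y\in E}\big(\ell_y+M|\cdot-y|^2\big),\qquad u=\conv\varphi.$$
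By \eqref{cw11} we have $\ell_y+M|\cdot-y|^2\geq\ell_x+\frac M2|\cdot-y|^2$. Together with $\Delta>0$, this gives $\varphi>\ell_x$ away from $x$, for every $x\in E$. Since $\varphi$ is continuous and grows quadratically, $u$ has the same two properties. By Lemma \ref{env}, $u$ is a $C^{1,1}$ extension of $(f,G)$.

Let $z\notin E$, and let $\ell$ be the tangent plane of $u$ at $z$. If $\ell$ touched $u$ at some $x\in E$, we would have $\ell=\ell_x$ and so $z=x$. Thus $\ell<u$ on $E$. For small $c>0$, the function
$$u_z=M_c\big(u,\ \ell+2c+c|\cdot-z|^2\big)\geq u$$
equals $u$ near $E$ and outside a ball, and is strongly convex on a neighborhood of $z$. Countably many of these neighborhoods cover $\R^n\setminus E$. The sum $\sum w_iu_{z_i}$ belongs to $\mathcal V$ if $w_i>0$, $\sum w_i=1$ and $\sum w_i\Lip(\nabla u_{z_i})<\infty$.
\end{proof}

\begin{proposition}[Patching]\label{patch}
Let $V\in\mathcal V$ and $a>0$, and let $O$ be a bounded open neighborhood of $E$. There is $V'\in\mathcal V$, equal to $V$ outside $O$, such that
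$$|D^2V'-H|\leq a\ \text{ near }E,\qquad|D^2V'-H|\leq|D^2V-H|+a\ \text{ on }\R^n.$$
\end{proposition}

\begin{proof}
We may assume $a<1$. Inequality $(\mathcal C_1)$ is equivalent to
$$\ell_x(\xi)\leq\ell_y(\xi)+\tfrac12\ip{(H(x)+\e I)(\xi-y)}{\xi-y}\quad\text{for all }\xi.$$
As $H$ is uniformly continuous, condition $(\mathcal C)$ allows us to apply Proposition \ref{local} to $K=E\cap\overline B(x,\delta)$ and $A=H(x)$, with any prescribed accuracy, once $\delta$ is small. Mixing the result with a small proportion of $V$, we obtain $\delta>0$ and strictly convex functions $V_x$, $x\in E$, such that $V_x$ extends $(f,G)$ from $E\cap\overline B(x,\delta)$ and
$$|D^2V_x-H|\leq a/2\quad\text{on }\overline B(x,\delta).$$
Let $M\geq1$ bound the Hessians of $V$ and of all the $V_x$ on $\R^n$.

Fix a large integer $N$ and a number $s$ with $0<\sqrt n\,s<\delta/2$. For $1\leq j\leq N$ consider the grid of closed cubes with vertices in $\frac{js}N(1,\dots,1)+s\mathbb Z^n$. Let $\Sigma_j$ be the set of points within $s/(3N)$ of the walls of this grid. Every point belongs to at most $n$ of the sets $\Sigma_j$.

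\begin{claim}
Given an open neighborhood $O_j$ of $E$, there are a convex extension $W_j$ of $(f,G)$ with $|D^2W_j|\leq CM$, and an open set $O_{j+1}$ with $E\subset O_{j+1}\subset O_j$, such that $W_j=V$ outside $O_j$ and $|D^2W_j-H|\leq a/2$ on $O_{j+1}\setminus\Sigma_j$.
\end{claim}

For each cube $Z$ of the $j$th grid that meets $E$, pick $x_Z\in Z\cap E$ and write $V_Z=V_{x_Z}$. Take a smooth $\chi_Z$ with values in $[0,1]$, supported in the interior of $Z$ and equal to $1$ near $\overline{Z\setminus\Sigma_j}$. For small $t>0$ take a smooth $\psi$ with values in $[0,1]$, equal to $1$ near $E$, supported within distance $t$ of $E$, and with $|D^k\psi|\leq Ct^{-k}$ for $k=1,2$. Put
$$\varphi=V+\psi\sum_Z\chi_Z(V_Z-V),\qquad W_j=\conv\varphi.$$
On $Z\cap\operatorname{supp}\psi$ we have $|V_Z-V|\leq Mt^2$ and $|\nabla(V_Z-V)|\leq Mt$. So $|D^2\varphi|\leq CM$ when $t$ is small in terms of the $\chi_Z$, and the constant $C$ does not depend on $N$. Lemma \ref{env} gives the same bound for $W_j$.

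Let $\rho=\frac12\min\{\delta,\dist(E,\R^n\setminus O_j)\}$. The quantity $V(\xi)-V(z)-\ip{\nabla V(z)}{\xi-z}$ increases as $z$ moves away from $\xi$ along a ray. By strict convexity, it is therefore at least some $c>0$ whenever $\dist(\xi,E)\leq\rho$ and $|z-\xi|\geq\rho$. Take $t<\rho$ with $Mt^2<c$.

If $z\notin O_j$, it follows that the tangent plane of $V$ at $z$ lies below $\varphi$. Hence $W_j(z)=V(z)$.

If $x\in E$, then $\varphi(\xi)>\ell_x(\xi)$ for all $\xi\neq x$. This is clear where $\varphi=V$, and it follows from the choice of $t$ if $|\xi-x|\geq\rho$. In the remaining case $\xi$ lies in a cube $Z$ with $|x-x_Z|\leq\delta$, and both $V$ and $V_Z$ exceed $\ell_x$ at $\xi$. Since $\varphi(x)=f(x)$, we conclude that $W_j$ extends $(f,G)$.

Finally, let $x\in E\cap\overline{Z\setminus\Sigma_j}$. Then $\varphi=V_Z$ on a ball around $x$. The tangent planes of $V_Z$ at points close to $x$ lie below $\varphi$ on this ball, by convexity. They also lie below $\varphi$ outside it, because they are close to $\ell_x$ and $\varphi-\ell_x$ is positive and superlinear there. So $W_j=V_Z$ near $x$. By compactness a suitable $O_{j+1}$ exists, and the claim is proved.

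\smallskip
Start with $O_1=O$, apply the claim $N$ times, and set
$$V'=\frac{V+W_1+\dots+W_N}{N+1}\in\mathcal V.$$
A given point lies in $O_j\setminus O_{j+1}$ for at most one $j$, and in $\Sigma_j$ for at most $n$ values of $j$. For every other $j$ we have, almost everywhere, either $D^2W_j=D^2V$ or $|D^2W_j-H|\leq a/2$. On $O_{N+1}$ the second alternative holds. The exceptional terms and the term $V$ contribute at most $CM/N$ to $|D^2V'-H|$. It suffices to take $N$ with $CM/N\leq a/2$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{main}]
Take $V_0\in\mathcal V$. Obtain $V_k$ from $V_{k-1}$ by Proposition \ref{patch}, with $a=2^{-k}$ and with neighborhoods $U_k$ decreasing to $E$. For $k\geq2$ choose $U_k$ so small that $|D^2V_{k-1}-H|\leq2^{1-k}$ on it. Then $|D^2V_l-H|\leq2^{2-k}$ on $U_k$ for all $l\geq k$. Off $E$ the sequence is locally eventually constant. It therefore converges to some $V\in\mathcal V$ with
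\begin{equation}\label{cont}
|D^2V-H|\leq2^{2-k}\quad\text{on }U_k\qquad(k\geq2).
\end{equation}
In particular $\nabla V$ is differentiable at each $x\in E$, with derivative $H(x)$.

It remains to smooth $V$ on $\Omega=\R^n\setminus E$, where it is locally strongly convex. We follow Greene and Wu \cite{GW}. Let $\{\omega_i\}$ be a locally finite smooth partition of unity on $\Omega$ with compact supports. Let $v_i$ be mollifications of $V$, and put $F=\sum\omega_iv_i$ on $\Omega$. The difference $D^2F-\sum\omega_iD^2v_i$ involves only the functions $v_i-V$ and their gradients. It can thus be made smaller than any given positive continuous function on $\Omega$. With sufficiently fine mollifications, and using \eqref{cont}, we get on $\Omega$
\begin{gather*}
D^2F>0,\qquad|F-V|+|\nabla F-\nabla V|<\dist(\cdot,E)^3,\\
D^2F(\xi)\to H(x)\quad\text{as }\xi\to x\in E.
\end{gather*}
Whitney's theorem on $C^2$-fine approximation \cite{W} lets us replace $F$ by a real analytic function on $\Omega$ with the same properties. Set $F=f$ on $E$. Then $F$ is twice differentiable at each point of $E$, with the prescribed jet, and $D^2F$ is continuous and nonnegative on $\R^n$. So $F$ is convex, and it is strictly convex for the same reason as the members of $\mathcal V$.
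\end{proof}

\section{Necessity of the condition}

Let $F\in C^2(\R^n)$ be a convex extension of the jet. We show that $(\mathcal C)$ holds. This gives $(1)\Rightarrow(2)$ in Theorem \ref{main}, since strict convexity forces $\Delta(y,x)>0$ for $x\neq y$.

Let $M\geq1$ bound $D^2F$ within distance $2$ of $E$. Given $\omega\in(0,1)$, choose $r\in(0,1)$ such that $|D^2F-H(x)|\leq\omega$ on $\overline B(x,2r)$ for all $x\in E$. Put $\delta=r\omega/M$. We may assume $x=0$. Let $u=F-\ell_0\geq0$ and $R(\xi)=\nabla u(\xi)-H(0)\xi$.

If $|y|\leq\delta$, the vector $\eta=-(H(0)+\omega I)^{-1}\nabla u(y)$ has length at most $r$. Hence
$$0\leq u(y+\eta)\leq u(y)+\ip{\nabla u(y)}\eta+\tfrac12\ip{(H(0)+\omega I)\eta}\eta,$$
which is $(\mathcal C_1)$ with $\e=\omega$.

Next let $\bar y=\sum\lambda_iy_i$ be a convex combination of points with $|y_i|\leq\delta$, and put $\sigma=\sum\lambda_iu(y_i)\leq M\delta^2$. For $|\eta|\leq r$, convexity and Taylor's formula give
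$$0\leq\sum\lambda_iu(y_i+\eta)-u(\bar y+\eta)\leq\sigma+\Big\langle\sum\lambda_iR(y_i)-R(\bar y),\eta\Big\rangle+\omega|\eta|^2.$$
Take $|\eta|=\sqrt{\sigma/\omega}\leq r$, or let $\eta\to0$ if $\sigma=0$. We get
$$\Big|\sum\lambda_iR(y_i)-R(\bar y)\Big|\leq2\sqrt{\omega\sigma}.$$
Apply this to the positive and to the negative parts of $(\mu_i)$, placing the missing weight at the origin. Since $R$ is $\omega$-Lipschitz on $\overline B(0,\delta)$,
$$\Big|\sum\mu_iR(y_i)\Big|\leq4\Big(\omega\sum|\mu_i|u(y_i)\Big)^{1/2}+\omega\Big|\sum\mu_iy_i\Big|.$$
This implies $(\mathcal C_2)$ with $\e=32\omega$. \qed

\smallskip
Here $\delta$ depends only on $\e$ and on a bound and a modulus of continuity for $D^2F$. Each inequality in $(\mathcal C)$ involves at most $n+2$ points. Corollary \ref{fin} follows.

\section{Three counterexamples}

We write points of $\R^2$ as $(y,z)$. The first example shows that $(\mathcal C_2)$ cannot be dropped.

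\begin{example}\label{ex1}
The polynomial $p(y,z)=z^2-zy^2+y^4$ is strictly convex on $\{z\leq0\}$. Its jet has no convex $C^2$ extension from the disc $\{y^2+(z+1)^2\leq1\}$, nor from the segment $[-1,1]\times\{0\}$. On the segment it satisfies $(\mathcal C_1)$.
\end{example}

\begin{proof}
We have $p_{zz}=2$ and $\det D^2p=20y^2-4z$, which is positive on $\{z\leq0\}$ except at the origin. The points $(\pm s,10s^2)$ and $(0,10s^2)$ are within $O(s^2)$ of either set. So any $C^2$ extension $F$ satisfies
$$F(s,10s^2)+F(-s,10s^2)-2F(0,10s^2)=-18s^4+o(s^4),$$
and it is not convex.

On the segment, $(\mathcal C_1)$ is automatic away from the origin, where $H>0$. For the points $(y,0)$ and $(y',0)$ we have
$$\Delta=(y'-y)^2\big((y+y')^2+2y^2\big).$$
The increment of $p_z$ has square at most $\Delta$, and the increment of $p_y$ has square $o(\Delta)$ as $y,y'\to0$. Near the origin $H+\e I\geq\operatorname{diag}(\e/2,2)$, and $(\mathcal C_1)$ follows.
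\end{proof}

The second example shows that $(\mathcal C)$ does not suffice when tangent planes coincide.

\begin{example}\label{ex2}
Let $E=\{-1,0,1\}\times\{0\}$, $f=0$ and $G=0$. Let $H(\pm1,0)=0$ and $H(0,0)=\operatorname{diag}(0,2)$. This jet satisfies $(\mathcal C)$ and extends to a convex $C^{1,1}$ function as a $1$-jet, but it has no convex $C^2$ extension.
\end{example}

\begin{proof}
Condition $(\mathcal C)$ is trivial on a finite set, and $0$ extends $(f,G)$. A convex $C^2$ extension would satisfy $z^2+o(z^2)=F(0,z)\leq\frac12(F(1,z)+F(-1,z))=o(z^2)$.
\end{proof}

The last example shows that, in contrast with Corollary \ref{fin}, function values alone obey no finiteness principle in the convex $C^{1,1}$ class.

\begin{example}\label{ex3}
Let $n\geq2$, $k\geq1$ and $L>0$. There are a finite set $E\subset\R^n$ and $f:E\to\R$ with these properties:
\begin{enumerate}
\item On every subset of at most $k$ points, $f$ agrees with a convex function $F$ such that $\Lip(\nabla F)\leq8$.
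\item Every convex $F\in C^{1,1}(\R^n)$ that agrees with $f$ on $E$ has $\Lip(\nabla F)\geq L$.
\end{enumerate}
\end{example}

\begin{proof}
It is enough to treat $n=2$. Let $N=8(k+2)$, let $\mu\in(0,\frac12)$ be small, and put $t=\sqrt\mu/40$. Let $w\in C^{1,1}(\R)$ have $w''=0$ on the intervals $I_i=[i/N,(i+1-\mu)/N]$, $i\in\mathbb Z$, and $w''=1$ in between. The quantity $\Delta_w=w(y')-w(y)-w'(y)(y'-y)$ satisfies
\begin{equation}\label{dw}
\Delta_w\geq\tfrac12(w'(y')-w'(y))^2,\qquad\Delta_w\geq\tfrac\mu8(y'-y)^2\ \text{ if }|y'-y|\geq2/N.
\end{equation}
Let $E$ consist of the endpoints and midpoints of the segments $I_i\times\{0\}$, $0\leq i<N$, and of the points $(1,0)$, $(0,\pm t)$, $(1,\pm t)$. Put $f(y,z)=w(y)+3tyz+z^2$.

A convex $C^{1,1}$ interpolant $F$ is affine on each $I_i\times\{0\}$, so $\nabla F$ is constant there. The gaps have total length $\mu$, whence $|\nabla F(1,0)-\nabla F(0,0)|\leq\mu\Lip(\nabla F)$. On the other hand, convexity in $z$ gives $F_z(0,0)\leq t$ and $F_z(1,0)\geq2t$. So $\Lip(\nabla F)\geq1/(40\sqrt\mu)$, which is (2) for small $\mu$.

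Now let $S\subset E$ have at most $k$ points. The $2/N$-neighborhoods of $0$, of $1$ and of the first coordinates of $S$ have total length at most $\frac12$. So there is a $6t$-Lipschitz function $b$ on $[0,1]$, constant on each of them, with $b(0)=0$ and $b(1)=3t$. On $S$ we have $f=w(y)+b(y)z+z^2$. Define $G(y,z)=(w'(y),b(y)+2z)$. For two points of $S$, writing $\beta=b(y')-b(y)$, we have
$$\Delta=\Delta_w+\beta z'+(z'-z)^2.$$
By \eqref{dw}, $\beta^2\leq\Delta_w/5$. If $z=0$, then $|\beta z'|\leq\frac12\beta^2+\frac12(z'-z)^2$. If $zz'\neq0$, then $y,y'\in\{0,1\}$ and $|\beta z'|\leq3t^2|y'-y|\leq\frac12\Delta_w$. In all cases $\Delta\geq\frac12(\Delta_w+(z'-z)^2)$. Therefore
$$|G(y',z')-G(y,z)|^2\leq2\Delta_w+2\beta^2+8(z'-z)^2\leq16\Delta.$$
This is \eqref{cw11} with $M=8$, and (1) follows from \cite[Theorem 2.4]{ALM}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. Azagra, \emph{Global approximation of convex functions}, arXiv:1112.1042. Expanded version: \emph{Global and fine approximation of convex functions}, Proc. London Math. Soc. 107 (2013), 799--824.

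\bibitem{ADH} D. Azagra, M. Drake and P. Haj\l asz, \emph{$C^2$-Lusin approximation of strongly convex functions}, Invent. Math. 236 (2024), 1055--1082.

\bibitem{AH} D. Azagra and P. Haj\l asz, \emph{Lusin-type properties of convex functions and convex bodies}, J. Geom. Anal. 31 (2021), 11685--11701.

\bibitem{ALM} D. Azagra, E. Le Gruyer and C. Mudarra, \emph{Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of $1$-jets in Hilbert and superreflexive spaces}, J. Funct. Anal. 274 (2018), 3003--3032.

\bibitem{AM1} D. Azagra and C. Mudarra, \emph{Whitney extension theorems for convex functions of the classes $C^1$ and $C^{1,\omega}$}, Proc. London Math. Soc. 114 (2017), 133--158.

\bibitem{AM2} D. Azagra and C. Mudarra, \emph{Smooth convex extensions of convex functions}, Calc. Var. Partial Differential Equations 58 (2019), article 84.

\bibitem{D} M. K. Drake, \emph{Finiteness principles for smooth convex functions}, Adv. Math. 449 (2024).

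\bibitem{G} M. Ghomi, \emph{The problem of optimal smoothing for convex functions}, Proc. Amer. Math. Soc. 130 (2002), 2255--2259.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 47--84.

\bibitem{KK} B. Kirchheim and J. Kristensen, \emph{Differentiability of convex envelopes}, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 725--728.

\bibitem{M} C. Mudarra, \emph{The sharp Whitney extension theorem for convex $C^1$ Lipschitz functions}, arXiv:2602.05642.

\bibitem{W} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\bibitem{Y} M. Yan, \emph{Extension of convex function}, J. Convex Anal. 21 (2014), 965--987.

\end{thebibliography}

\end{document}
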